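\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm, amsmath, amssymb, hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\pg}{\textnormal{PG}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\mh}{\mathcal H}
\newcommand{\mi}{\mathcal I}
\newcommand{\mm}{\mathcal M}
\newcommand{\mz}{\mathcal Z}
\DeclareMathOperator{\Tr}{Tr}

\title{Symmetric designs without large incidence-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

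\begin{document}

\maketitle

\begin{abstract}
An incidence-free pair in a design consists of a set of points and a set of blocks with no incidences between them. We construct symmetric designs on $v$ points, with blocks of size less than $v/2$, in which every such pair has a side of size $O(\log v)$. This is best possible up to the constant. The designs come from Hadamard matrices of order $n$ in which every submatrix with at least $C\log n$ rows and columns is nearly balanced. The same matrices give strongly regular graphs whose clique number and independence number are both $O(\log v)$. A second construction gives, for every $\eps>0$, symmetric $(v,k,\lambda)$-designs with $\lambda\le k^{1-\delta(\eps)}$ in which every incidence-free pair has a side of size at most $k^\eps$. In this range of $\lambda$, it answers a question of Spiro, Adriaensen and Mattheus in the negative.
\end{abstract}

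\noindent {\bf Keywords:} symmetric design, incidence-free sets, Hadamard matrix, strongly regular graph, Ramsey graph. \\
{\bf MSC2020 Classification:} 05B05, 05B20, 05D10, 05E30.

\section{Introduction}

\emph{Ramsey theory} studies the homogeneous pieces that a large combinatorial object cannot avoid. The standard example is that every graph on $v$ vertices has a clique or coclique of size $\frac12\log_2 v$ \cite{ES}, while a random graph typically has none larger than $2\log_2 v$ \cite{Erd}. We ask whether highly regular objects, namely symmetric designs, Hadamard matrices and strongly regular graphs, can match the random graph in this respect. Background on these objects can be found in \cite{BVM,CD}.

A \emph{symmetric $(v,k,\lambda)$-design} has $v$ points and $v$ blocks, each block has $k$ points, and any two points lie in exactly $\lambda\ge1$ blocks. A \emph{sign matrix} has entries $\pm1$, and a \emph{Hadamard matrix} is a square sign matrix with orthogonal rows. A $k$-regular graph on $v$ vertices is \emph{strongly regular} with parameters $(v,k,\lambda,\mu)$ if two distinct vertices have $\lambda$ common neighbours when they are adjacent, and $\mu$ when they are not.

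\begin{df}
A set $X$ of points and a set $Y$ of blocks form an \emph{incidence-free pair} if no block of $Y$ contains a point of $X$. For a design $D$, we write $\alpha(D)$ for the largest $t$ such that there is an incidence-free pair with $|X|=|Y|=t$.
\end{df}

Incidence-free pairs were studied in \cite{DWSV,Hae,Sti}, among others. Spiro, Adriaensen and Mattheus \cite{SAM} showed that, for large $k$, the edge domination number of the incidence graph of a symmetric design is $\gamma_e(D)=v-\alpha(D)$. Heering, Metsch, Taranchuk and Weiner \cite{HMTW} removed the condition on $k$.

Two general bounds are known. An eigenvalue argument of Haemers \cite{Hae} gives $\alpha(D)\le k^{3/2}/\lambda$, which has order $\sqrt v$ when $k$ is about $v/2$. A random choice of points gives $\alpha(D)=\Omega(k\log k/\lambda)$ when $\lambda\le k/(64\log k)$ \cite[Proposition 4.1]{SAM}. For several classical families the upper bound has the right order, and \cite[Problem 7.3]{SAM} asks whether, for small $\lambda$, the lower bound can always be raised to $k^{1+\eps}/\lambda$.

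The same square root governs Hadamard matrices, through Lindsey's lemma, and the cliques of strongly regular graphs of density $\frac12$. The Paley graphs and matrices of prime order are expected to do far better, but proving this is a well-known open problem, see \cite{HP}. We are not aware of a published family of Hadamard matrices or symmetric designs for which the eigenvalue bound has been beaten by a power of the order. This leads to the following question:
\begin{center}
\emph{How small can $\alpha(D)$ be for a symmetric design $D$ with $k\le v/2$?}
\end{center}
In terms of $v$, we determine the answer up to a constant factor.

\begin{thm}\label{ThmDesigns}
For every $d\ge3$ there is a symmetric $(2^d-1,2^{d-1}-1,2^{d-2}-1)$-design $D$ with $\alpha(D)=O(\log v)$. Every symmetric design with $k\le v/2$ and $v$ large has $\alpha(D)\ge\lfloor\frac12\log_2v\rfloor$.
\end{thm}

In particular, the largest edge domination number of a design with these parameters is $v-\Theta(\log v)$. Theorem~\ref{ThmDesigns} follows from a stronger statement about Hadamard matrices.

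\begin{df}
A sign matrix $H$ is \emph{$(t,\eps)$-balanced} if
\[
\Big|\sum_{x\in X}\sum_{y\in Y}a_xb_yH(x,y)\Big|\le\eps|X||Y|
\]
for all sets $X$ of rows and $Y$ of columns with $|X|,|Y|\ge t$, and all signs $a_x,b_y\in\{\pm1\}$.
\end{df}

Lindsey's lemma says that every Hadamard matrix of order $n$ is $(\sqrt n/\eps,\eps)$-balanced. Our main result replaces $\sqrt n$ by $\log n$, as for a random sign matrix. In the language of \cite{CG}, a Hadamard matrix can be a two-source extractor with constant error and optimal min-entropy, up to an additive constant.

\begin{thm}\label{ThmMain}
For every $\eps>0$ there is a constant $C$ such that the following holds. For every $d\ge1$ and either choice of sign, there is a $(Cd,\eps)$-balanced symmetric Hadamard matrix of order $4^d$ with all diagonal entries equal to $1$ and all row sums equal to $\pm2^d$.
\end{thm}

\begin{crl}\label{CrlSRG}
Let $u\ge2$ be a power of $2$. For each of the parameter sets
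\[
(4u^2,\,2u^2\pm u,\,u^2\pm u,\,u^2\pm u),\qquad (4u^2-1,\,2u^2,\,u^2,\,u^2)
\]
there is a strongly regular graph whose clique number and independence number are both $O(\log v)$.
\end{crl}

The constructions are probabilistic, and our constant $C$ is enormous. By a different method we also obtain designs in which $\lambda$ is smaller than $k$ by a power.

\begin{thm}\label{ThmSparse}
There is an absolute constant $C$ such that, for every prime power $q$ and every $d\ge2$, some symmetric design $D$ with the parameters of the design of points and hyperplanes of $\pg(d,q)$ satisfies
\[
\alpha(D)\le q^{Cd^{2/3}}.
\]
Consequently, for every $\eps>0$ there are $\delta>0$ and infinitely many symmetric designs with $\lambda\le k^{1-\delta}$ and $\alpha(D)\le k^\eps$.
\end{thm}

Thus no bound of the form $k^{1+\eps}/\lambda$ holds throughout the range of \cite[Proposition 4.1]{SAM}. The theorem does not reach bounded $\lambda$, where the question remains open.

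\subsection{Organisation}
Section~\ref{SecPrel} collects preliminary results. To prove Theorem~\ref{ThmMain}, we start from a tensor product of Hadamard matrices that contain many independent random signs. Such a product has huge submatrices of rank one, and we destroy them by multiplying on both sides by a block-diagonal orthogonal matrix with blocks of bounded size. Section~\ref{SecSwitch} constructs the blocks, Section~\ref{SecArray} decides which rows share a block, and Section~\ref{SecHadamard} completes the proof. In Section~\ref{SecClasses} we deduce Theorem~\ref{ThmDesigns} and Corollary~\ref{CrlSRG}, and prove Theorem~\ref{ThmSparse}. Open problems follow in Section~\ref{SecConclusion}.

\section{Preliminaries}\label{SecPrel}

We write $[s]=\{1,\dots,s\}$, and $I$, $J$ and $\one$ for the identity matrix, the all-one matrix and the all-one vector. Logarithms without a base are natural. We begin with the easy half of Theorem~\ref{ThmDesigns}.

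\begin{lm}\label{LmLower}
If $D$ is a symmetric design with $k\le v/2$ and $v$ is large, then $\alpha(D)\ge\lfloor\frac12\log_2v\rfloor$.
\end{lm}
\begin{proof}
Put $t=\lfloor\frac12\log_2v\rfloor$. A random set of $t$ points misses a given block with probability at least $(\frac12-\frac tv)^t\ge v^{-1/2}(1-2t^2/v)$. So some set of $t$ points misses at least $\sqrt v(1-2t^2/v)\ge t$ blocks.
\end{proof}

Being $(t,\eps)$-balanced is preserved by negating rows or columns and by passing to submatrices. It also survives a tensor product with a small matrix.

\begin{lm}\label{LmPad}
If $H$ is $(t,\eps)$-balanced and $G$ is a $g\times g$ sign matrix, then $H\otimes G$ is $(gt/\eps,3\eps)$-balanced.
\end{lm}
\begin{proof}
Let $|X|,|Y|\ge gt/\eps$, and split each of $X$ and $Y$ into $g$ parts according to the index in $G$. The parts of size less than $t$ contain at most an $\eps$-fraction of $X$ and of $Y$, so they contribute at most $2\eps|X||Y|$. Each pair of larger parts spans a submatrix of $\pm H$, so these pairs contribute at most $\eps|X||Y|$ in total.
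\end{proof}

We need two known results. A hypergraph is \emph{linear} if any two vertices lie in at most one edge. For a weight function $\omega$ on the edges and a set $\mm$ of edges, $\omega(\mm)$ is the total weight of $\mm$.

\begin{thm}[{Ehard, Glock and Joos \cite[Theorem 1.2 with $\delta=\frac12$]{EGJ}}]\label{ThmEGJ}
Let $r\ge2$ and $\beta=1/(100r^2)$, and let $\Delta$ be sufficiently large in terms of $r$. Let $\mh$ be an $r$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\beta^2})$ edges. Consider at most $\exp(\Delta^{\beta^2})$ non-negative weight functions $\omega$ on the edges, each satisfying $\omega(\mh)\ge\Delta^{3/2}\max_e\omega(e)$. Then $\mh$ has a matching $\mm$ with $\omega(\mm)=(1\pm\Delta^{-\beta})\omega(\mh)/\Delta$ for all of them.
\end{thm}

\begin{thm}[Haxell \cite{Hax}]\label{ThmHaxell}
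If the vertices of a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into classes of size at least $2\Delta$, then some coclique contains a vertex from each class.
\end{thm}

The next lemma is an instance of the `nibble with reserves' of Delcourt and Postle \cite{DP}. We derive it from the two theorems above.

\begin{lm}\label{LmReserve}
For every $r\ge3$ there is a $c>0$ with the following property. Let $\mh$ be a linear, $r$-uniform, $N$-regular hypergraph whose number of vertices is bounded by a fixed polynomial in $N$. Select every vertex and every edge independently with probability $p=N^{-c}$. Then, with probability tending to $1$ as $N\to\infty$, some matching of selected edges covers all unselected vertices.
\end{lm}
\begin{proof}
Take $\beta$ as in Theorem~\ref{ThmEGJ} and $c=\beta/4$. Let $B$ be the set of selected vertices and $A$ its complement. Let $\mh_1$ consist of the selected edges inside $A$, and $\mh_2$ of the selected edges with exactly one vertex in $A$. Put $\Delta_1=Np(1-p)^{r-1}$ and $\Delta=\Delta_1+\Delta_1^{2/3}$, so that $N^{1/2}\le\Delta\le N$ for large $N$.

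By linearity, once we know whether a vertex is selected, its degrees in $\mh_1$ and $\mh_2$ are binomial. By the Chernoff bound, the following hold with probability tending to $1$.
\begin{itemize}
\item Every $a\in A$ has degree between $(1-2\Delta^{-1/3})\Delta$ and $\Delta$ in $\mh_1$, and at least $Np^r/2$ in $\mh_2$.
\item Every $b\in B$ has degree between $Np^{r-1}$ and $rNp^{r-1}$ in $\mh_2$.
\end{itemize}
For $b\in B$, let $A_b$ be the set of vertices of $A$ on the edges of $\mh_2$ through $b$. By linearity, $|A_b|$ is the degree of $b$ in $\mh_2$, so $|A_b|\ge N^{3/4}$. The weight function $\omega_b(e)=|e\cap A_b|$ on $\mh_1$ is bounded by $r$, and $\omega_b(\mh_1)\ge(1-2\Delta^{-1/3})\Delta|A_b|\ge r\Delta^{3/2}$. Theorem~\ref{ThmEGJ} therefore gives a matching in $\mh_1$ that leaves at most
\[
2\Delta^{-\beta}|A_b|\le 2p^2|A_b|\le 2rNp^{r+1}
\]
vertices of each $A_b$ uncovered.

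Now consider the edges of $\mh_2$ whose vertex in $A$ is uncovered, and partition them according to that vertex. Each class has at least $Np^r/2$ members. Join two such edges if they share a vertex of $B$. The resulting graph has maximum degree at most $2r^2Np^{r+1}$. As $p\to0$, Theorem~\ref{ThmHaxell} gives pairwise disjoint edges of $\mh_2$ that cover the rest of $A$.
\end{proof}

\section{Switching tensor products}\label{SecSwitch}

In this section $M_1,\dots,M_m$ are $s\times s$ matrices whose entries are $ms^2$ distinct variables with values $\pm1$. A \emph{line} is a row or column of one of these matrices, and a set of variables is \emph{scattered} if no line contains two of them. A \emph{certificate} for a function is a set of variables that can be given values in such a way that the function becomes constant.

We use one standard fact about certificates. Suppose $\phi=\phi_0(\phi_1,\dots,\phi_h)$, where $\phi_1,\dots,\phi_h$ are $\pm1$-valued functions of disjoint sets of variables. If a partial assignment makes $\phi$ constant, then the $\phi_i$ that it makes constant form a certificate for $\phi_0$. Indeed, the remaining $\phi_i$ can still be given any values independently.

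\begin{df}
An \emph{$(m,s,\nu)$-switch} is a pair $(P,Q)$ of real orthogonal matrices of order $s^m$, with $P\one=Q\one=\one$, such that every entry of
\[
P(M_1\otimes\dots\otimes M_m)Q^\top
\]
takes only the values $\pm1$, and every certificate for an entry contains $\nu$ scattered variables.
\end{df}

The choice $P=Q=I$ gives $\nu=m$. We need $\nu/m$ to be large.

\subsection{Closed quadruples}

Let $R=\frac12J-I$, of order $4$. This matrix is symmetric and orthogonal, and $R\one=\one$. It underlies Godsil--McKay switching \cite{GM} and the switching of closed quadruples in Hadamard matrices \cite{Orr}.

\begin{lm}\label{LmQuad}
For $x,y\in\{\pm1\}^2$, every entry of $R(x\otimes y)$ is $\pm1$. Every certificate for such an entry contains at least three of the variables $x_1,x_2,y_1,y_2$.
\end{lm}
\begin{proof}
By symmetry it suffices to treat the entry
\[
\tfrac12(-x_1y_1+x_1y_2+x_2y_1+x_2y_2)=\tfrac12\big(y_1(x_2-x_1)+y_2(x_1+x_2)\big).
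\]
For fixed $x$ this equals $\pm y_1$ or $\pm y_2$. So it is $\pm1$-valued, and $\{x_1,x_2\}$ is not a certificate. The same holds for $\{y_1,y_2\}$. If one $x_i$ and one $y_j$ are fixed, the product of the other two variables still has a non-zero coefficient, so the function is not constant.
\end{proof}

This function of four variables appears in work of Ambainis \cite{Amb} on query complexity, and in Carlet's indirect sum of bent functions \cite{Car}. Composing a small function with itself to amplify a gap over its degree is a standard idea, see \cite{Amb,NW}. Here we need a gap for rows and columns simultaneously.

\begin{lm}\label{LmBase}
There is a $(4,2,5)$-switch.
\end{lm}
\begin{proof}
Let $P=R\otimes R$. Then $P(M_1\otimes\dots\otimes M_4)=N\otimes N'$, where $N=R(M_1\otimes M_2)$ and $N'=R(M_3\otimes M_4)$. Both are sign matrices by Lemma~\ref{LmQuad}. Index the columns of each by $\ZZ_2^2$, and pair column $(b_1,b_2)$ with column $(b_1+1,b_2+1)$. The products of these pairs partition the columns of $N\otimes N'$ into four quadruples. Let $Q$ act as $R$ on each quadruple.

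On a quadruple, each row of $N\otimes N'$ has the form $x\otimes y$, where $x_1,x_2$ are entries of $N$ in paired columns and $y_1,y_2$ are entries of $N'$ in paired columns. Hence $(N\otimes N')Q^\top$ is a sign matrix. The functions $x_1,x_2,y_1,y_2$ use disjoint sets of variables, so a certificate for an entry contains certificates for three of them. By symmetry, let these be $x_1,x_2,y_1$.

The certificate for $x_1$ contains a whole column of one of $M_1,M_2$, say $M_1$, and a variable of $M_2$. The certificate for $x_2$ contains a variable in the other column of $M_1$. This gives two scattered variables in $M_1$ and one in $M_2$. The certificate for $y_1$ supplies one more in each of $M_3$ and $M_4$.
\end{proof}

\subsection{Composing switches}

\begin{lm}\label{LmCompose}
If there are an $(m,s,\nu)$-switch and an $(m',s',\nu')$-switch, then there is an $(mm',ss',\nu\nu')$-switch.
\end{lm}
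\begin{proof}
Call the two switches $(P,Q)$ and $(P',Q')$. Take matrices $M_{l,h}$ of order $ss'$, for $l\in[m]$ and $h\in[m']$, and cut each into blocks $M_{l,h}^{a,b}$ of order $s'$, where $a,b\in\ZZ_s$. The matrix $\bigotimes_hM_{l,h}$ then consists of blocks $\bigotimes_hM_{l,h}^{a_h,b_h}$, indexed by $\ba,\bb\in\ZZ_s^{m'}$. Multiply each of these blocks by $P'$ on the left and by $Q'^\top$ on the right. The result is a sign matrix $N_l$, with rows and columns indexed by $\ZZ_s^{m'}\times[s']^{m'}$.

Partition the rows of $N_l$ into the sets $\{(\ba+c\one,\ba'):c\in\ZZ_s\}$, and partition the columns in the same way. This cuts $N_l$ into $s\times s$ pieces. Two entries in different rows of a piece use disjoint sets of rows of every $M_{l,h}$, and likewise for columns. In particular, the entries of a piece use disjoint sets of variables.

The product partitions cut $N_1\otimes\dots\otimes N_m$ into tensor products of $m$ pieces. Multiply each of these by $P$ on the left and by $Q^\top$ on the right. Altogether we have multiplied $\bigotimes_{l,h}M_{l,h}$ on both sides by fixed orthogonal matrices that fix $\one$, and obtained a sign matrix.

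A certificate for one of its entries contains certificates for $\nu$ entries of the pieces, no two in the same row or column of a piece. Each of these certificates contains $\nu'$ scattered variables. By the previous paragraphs, all $\nu\nu'$ variables together are scattered.
\end{proof}

\begin{prop}\label{PropSwitch}
Let $s=4^6$. For every $\eps>0$ there are an integer $m\ge4$ and orthogonal matrices $P,Q$ of order $s^m$, with $P\one=Q\one=\one$, such that every entry $\phi$ of $P(M_1\otimes\dots\otimes M_m)Q^\top$ is $\pm1$-valued and has the following property. If the variables on at most $13m$ lines are fixed arbitrarily, and the others are independent uniformly random signs, then $|\mathbb E[\phi]|\le\eps$.
\end{prop}
\begin{proof}
Lemmas~\ref{LmBase} and~\ref{LmCompose} give a $(4^{12},2^{12},5^{12})$-switch $(P_0,Q_0)$. Put $m_0=4^{12}$ and note that $5^{12}>14m_0$. For a large integer $g$, let $m=gm_0$, $P=P_0^{\otimes g}$ and $Q=Q_0^{\otimes g}$. Then $\phi$ is a product of $g$ functions, each an entry of the switch applied to its own group of $m_0$ matrices.

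At least $g/14$ of the groups contain at most $14m_0$ of the fixed lines. In such a group the fixed variables do not include $5^{12}$ scattered ones, so the corresponding factor is not constant. Its expectation is then at most $1-2^{-m_0s^2}$ in absolute value. The factors are independent, so $|\mathbb E[\phi]|\le(1-2^{-m_0s^2})^{g/14}\le\eps$.
\end{proof}

\section{An orthogonal array with few coincidences}\label{SecArray}

In this section and the next we fix the following notation.
\begin{itemize}
\item $\eps\in(0,1)$, and $m,s,P,Q$ are given by Proposition~\ref{PropSwitch}. We put $\ell=2m$ and $K=3\ell+3$.
\item $\FF$ is a field whose order is a power of $4$, and $\Theta=\{\theta_{l,a}:l\in[\ell],\,a\in[s]\}$ is a set of $\ell s$ distinct elements of $\FF$.
\item $W=\FF^w$ and $V=W^3$, where $w$ is large. All constants may depend on $\eps$, but not on $w$.
\end{itemize}

A polynomial $f$ of degree at most $\ell$ with coefficients in $V$ is a triple $(f_0,f_1,f_2)$ of polynomials with coefficients in $W$. Put
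\[
\hat f=f_0+T^{\ell+1}f_1+T^{2\ell+2}f_2.
\]
The polynomial $\hat f$ determines $f$ and has degree less than $K$. Hence $f$ is determined by the values of $\hat f$ at any $K$ points. Also $\hat f(\theta)=\pi_\theta(f(\theta))$, where $\pi_\theta(x_0,x_1,x_2)=x_0+\theta^{\ell+1}x_1+\theta^{2\ell+2}x_2$. The map $\pi_\theta\colon V\to W$ has fibres of size $|W|^2$.

\begin{prop}\label{PropArray}
There are constants $L,\eta>0$ such that, for all large $w$, some set $\mz$ of polynomials of degree at most $\ell$ with coefficients in $V$ has the following properties.
\begin{enumerate}[(1)]
\item Evaluation at any $\ell$ distinct points of $\Theta$ is a bijection from $\mz$ to $V^\ell$.
\item If $U\subseteq W$ and $|U|\le|W|^\eta$, then at most $L|U|$ polynomials $f\in\mz$ satisfy $\hat f(\theta)\in U$ for $K$ or more points $\theta\in\Theta$.
\end{enumerate}
\end{prop}

The polynomials of degree less than $\ell$ satisfy (1). To obtain (2), we replace almost all of them by means of small random trades.

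\begin{proof}
Let $\mathcal V$ be the set of polynomials of degree less than $\ell$ with coefficients in $V$. Fix one non-zero vector $u$ in each one-dimensional subspace of $V$. Let $\mh$ be the hypergraph on $\mathcal V$ whose edges are the sets
\[
e=\{f+gu: g\in\FF[T],\ \deg g<\ell\},
\]
where $f\in\mathcal V$ and $u$ is one of the fixed vectors. This hypergraph is linear, $r$-uniform with $r=|\FF|^\ell$, and $N$-regular with $N=(|V|-1)/(|\FF|-1)\ge|W|$. Its number of vertices is polynomial in $N$.

For an edge $e$ as above, put $e^+=e+T^\ell u$. Evaluation at distinct points $\theta_1,\dots,\theta_\ell$ maps both $e$ and $e^+$ bijectively onto $\prod_i(f(\theta_i)+\FF u)$. So for any matching $\mm$ in $\mh$, property (1) holds for
\[
\mz=\Big(\mathcal V\setminus\bigcup_{e\in\mm}e\Big)\cup\bigcup_{e\in\mm}e^+.
\]
Select vertices and edges with probability $p=N^{-c}\le|W|^{-c}$, and take the matching $\mm$ given by Lemma~\ref{LmReserve}. Say that a vertex \emph{owns} itself, and that an edge $e$ owns the members of $e^+$. Every polynomial has at most one owner, and every owner owns at most $r$ polynomials. Every member of $\mz$ has a selected owner.

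Put $\eta=c/(4K)$ and $L_0=\lceil4/c\rceil$. Let $U\subseteq W$ have size $j$, where $1\le j\le|W|^\eta$. Among all polynomials of degree at most $\ell$, at most $\binom{|\Theta|}Kj^K$ satisfy $\hat f(\theta)\in U$ for $K$ or more points of $\Theta$. The probability that at least $L_0j$ of their owners are selected is at most
\[
\left(\binom{|\Theta|}Kj^Kp\right)^{L_0j}\le|W|^{-cL_0j/2}\le|W|^{-2j}.
\]
There are at most $|W|^j$ choices of $U$, and $\sum_{j\ge1}|W|^{-j}\to0$. Hence, with probability tending to $1$, the matching exists and (2) holds with $L=rL_0$.
\end{proof}

\section{Balanced Hadamard matrices}\label{SecHadamard}

We now prove Theorem~\ref{ThmMain}. It suffices to treat a geometric progression of orders.

\begin{prop}\label{PropMain}
For all large $w$ there is a symmetric Hadamard matrix of order $n=(s|W|^3)^{2m}$, with diagonal entries $1$ and row sums $\sqrt n$, that is $(t,4\eps)$-balanced for some $t=O(\log n)$.
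\end{prop}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $\Pi$ be the permutation matrix of a fixed-point-free involution on four points. Then $G_+=J-2\Pi$ and $G_-=2I-J$ are symmetric Hadamard matrices of order $4$ with diagonal entries $1$, and with row sums $2$ and $-2$ respectively.

The orders in Proposition~\ref{PropMain} are powers of $4$ with a constant ratio. So for large $d$ we can write $4^d=4^jn$, where $n$ is such an order and $1\le j=O(1)$. If $H$ is the matrix of order $n$, then $H\otimes G_+^{\otimes(j-1)}\otimes G_\pm$ is $(O(d),12\eps)$-balanced by Lemma~\ref{LmPad}, and it has the other required properties. For bounded $d$, take $G_+^{\otimes(d-1)}\otimes G_\pm$ and increase $C$. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\subsection{The construction}

Let $\mi=[s]\times V$. Its size is a power of $4$, say $\mu^2$. Let $\Omega$ be an $\FF_2$-vector space of size $\mu$. We use Kharaghani's construction of Hadamard matrices of Bush type \cite{Kha}.

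\begin{lm}\label{LmBush}
Let $\xi\colon\Omega\times\Omega\to\{\pm1\}$ satisfy $\xi(\kappa,\kappa)=1$ for all $\kappa$. Then
\[
A_\xi\big((\kappa,x),(\kappa',y)\big)=\xi(\kappa,\kappa')(-1)^{(\kappa+\kappa')\cdot(x+y)}
\]
defines a Hadamard matrix, indexed by $\Omega\times\Omega$, whose row and column sums all equal $\mu$.
\end{lm}
\begin{proof}
In the inner product of rows $(\kappa_1,x_1)$ and $(\kappa_2,x_2)$, the sum over $y$ vanishes unless $\kappa_1=\kappa_2$. In that case the signs $\xi$ cancel, and the sum over $\kappa'$ vanishes unless $x_1=x_2$. In the sum of row $(\kappa,x)$, the sum over $y$ vanishes unless $\kappa'=\kappa$, when it equals $\mu$. The same argument applies to columns.
\end{proof}

We call $\kappa$ the \emph{class} of the row or column $(\kappa,x)$. Since $|W|\ge s$, the number $s|W|$ divides $\mu$. We can therefore give each class a \emph{label} in $[s]\times W$, using every label equally often. Each label then belongs to exactly $|W|^2$ rows and $|W|^2$ columns.

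Choose $\xi_1,\dots,\xi_m$ with all off-diagonal values independent and uniformly random. For $l\in[m]$, let $A_l$ be the matrix $A_{\xi_l}$ with its rows and columns re-indexed by $\mi$, in a way that does not depend on $\xi_l$, so that
\[
\text{row }(a,x)\text{ has label }\big(a,\pi_{\theta_{l,a}}(x)\big),\qquad
\text{column }(b,y)\text{ has label }\big(b,\pi_{\theta_{m+l,b}}(y)\big).
\]
This is possible because the fibres of each $\pi_\theta$ have size $|W|^2$. Put $B=A_1\otimes\dots\otimes A_m$, and define a matrix $H_0$ indexed by $\mi^m\times\mi^m$ by
\[
H_0\big((x,y),(x',y')\big)=B(x,y')B(x',y).
\]
This is $B\otimes B^\top$ with its columns permuted, a standard way to symmetrise a Hadamard matrix (compare \cite{GS}). So $H_0$ is a Hadamard matrix of order $n$ with row sums $\sqrt n$.

Let $\mz$ be given by Proposition~\ref{PropArray}. The \emph{box} of $f\in\mz$ is the set
\[
\prod_{l=1}^{2m}\big\{(a,f(\theta_{l,a})):a\in[s]\big\}\subseteq\mi^{2m}.
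\]
By property (1), the boxes partition $\mi^{2m}$. We may thus index the rows and columns of $H_0$ by triples $(f,\ba,\bb)$ with $f\in\mz$ and $\ba,\bb\in[s]^m$. With this indexing, put
\[
H=SH_0S^\top,\qquad\text{where }S=I\otimes P\otimes Q.
\]

\begin{lm}
$H$ is a symmetric Hadamard matrix with diagonal entries $1$ and row sums $\sqrt n$.
\end{lm}
\begin{proof}
Since $S$ is orthogonal and fixes $\one$, we have $HH^\top=nI$ and $H\one=\sqrt n\,\one$. For $f,g\in\mz$, define
\[
M_l^{f,g}(a,b)=A_l\big((a,f(\theta_{l,a})),(b,g(\theta_{m+l,b}))\big),\qquad
\Phi^{f,g}=P\big(M_1^{f,g}\otimes\dots\otimes M_m^{f,g}\big)Q^\top.
\]
Each $\Phi^{f,g}$ is a sign matrix by Proposition~\ref{PropSwitch}. The entry of $H_0$ in row $(f,\ba,\bb)$ and column $(g,\ba',\bb')$ is the product of $(\bigotimes_lM_l^{f,g})(\ba,\bb')$ and $(\bigotimes_lM_l^{g,f})(\ba',\bb)$. As $P$ acts on $\ba,\ba'$ and $Q$ acts on $\bb,\bb'$, we obtain
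\begin{equation}\label{EqEntry}
H\big((f,\ba,\bb),(g,\ba',\bb')\big)=\Phi^{f,g}(\ba,\bb')\,\Phi^{g,f}(\ba',\bb).
\end{equation}
So $H$ is a symmetric sign matrix, and its diagonal entries are squares.
\end{proof}

\subsection{\texorpdfstring{Proof of Proposition~\ref{PropMain}}{Proof of Proposition 5.1}}

It remains to show that $H$ is balanced with positive probability. Put $\tau=\lceil17\eps^{-2}\log(2n)\rceil$. Since $\log n=O(w)$, we have $2\tau|\Theta|\le|W|^\eta$ for large $w$.

A \emph{sample} is a sequence $z_1,\dots,z_{2\tau}\in\mi^{2m}$ together with signs $\sigma_1,\dots,\sigma_{2\tau}$. Let $h_i\in\mz$ be the polynomial whose box contains $z_i$, and put
\[
U_i=\{\hat h_{i'}(\theta):i'<i,\ \theta\in\Theta\}.
\]
A point $\theta\in\Theta$ is \emph{old} for $i$ if $\hat h_i(\theta)\in U_i$, and \emph{new} otherwise. The index $i$ is \emph{good} if it has fewer than $K$ old points. These notions do not depend on $\xi_1,\dots,\xi_m$. The \emph{score} of the sample is the sum of $\sigma_i\sigma_jH(z_i,z_j)$ over all good odd $i$ and good even $j$.

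\begin{lm}\label{LmScore}
With positive probability, every sample has score at most $2\eps\tau^2$.
\end{lm}
\begin{proof}
Fix a sample, and list the pairs $(i,j)$ in its score by non-decreasing value of $i+j$. We claim that each term has conditional expectation at most $\eps$, given the earlier terms.

Consider a pair $(i,j)$. The entry $(a,b)$ of $M_l^{h_i,h_j}$ is a fixed sign times $\xi_l(\kappa,\kappa')$, where the classes $\kappa$ and $\kappa'$ have labels
\[
\big(a,\hat h_i(\theta_{l,a})\big)\qquad\text{and}\qquad\big(b,\hat h_j(\theta_{m+l,b})\big).
\]
Call this value of $\xi_l$ \emph{private} if $\theta_{l,a}$ is new for $i$ and $\theta_{m+l,b}$ is new for $j$. In that case $\hat h_i(\theta_{l,a})\ne\hat h_j(\theta_{m+l,b})$, because the value belonging to the larger of $i,j$ differs from all values belonging to the smaller. So $\kappa\ne\kappa'$, and private values are genuinely random.

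Suppose that this private value also occurs in $M_l^{h_{i'},h_{j'}}$, for some $i',j'\in[2\tau]$. The labels show that it occurs in position $(a,b)$, and that
\[
\hat h_{i'}(\theta_{l,a})=\hat h_i(\theta_{l,a}),\qquad\hat h_{j'}(\theta_{m+l,b})=\hat h_j(\theta_{m+l,b}).
\]
Both points are new, so $i'\ge i$ and $j'\ge j$. Hence either $(i',j')=(i,j)$ or $i'+j'>i+j$. By \eqref{EqEntry}, it follows that the private values of $(i,j)$ affect neither the earlier terms nor $\Phi^{h_j,h_i}$. Also, each of them occurs exactly once in the matrices $M_l^{h_i,h_j}$.

Now condition on all values of $\xi_1,\dots,\xi_m$ except the private values of $(i,j)$. As $i$ and $j$ are good, this fixes the entries of the matrices $M_l^{h_i,h_j}$ on at most $2(K-1)=12m+4\le13m$ lines. The other entries are independent uniformly random signs. Proposition~\ref{PropSwitch} and \eqref{EqEntry} now prove the claim.

The score has at most $\tau^2$ terms. By the Azuma--Hoeffding inequality, it exceeds $2\eps\tau^2$ with probability at most $\exp(-\eps^2\tau^2/8)$. There are $(2n)^{2\tau}$ samples, and $(2n)^{2\tau}\exp(-\eps^2\tau^2/8)<1$ by the choice of $\tau$.
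\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropMain}]
Fix an outcome as in Lemma~\ref{LmScore}, and put $t=2\tau|\Theta|Ls^{2m}/\eps=O(\log n)$. Let $|X|,|Y|\ge t$, let $a_x,b_y$ be signs, and let $\rho$ be the average of $a_xb_yH(x,y)$ over $X\times Y$.

Choose a sample at random, with the $z_i$ independent. For odd $i$, take $z_i$ uniformly from $X$ and put $\sigma_i=a_{z_i}$. For even $i$, take $z_i$ uniformly from $Y$ and put $\sigma_i=b_{z_i}$. Given $z_1,\dots,z_{i-1}$, we have $|U_i|\le2\tau|\Theta|\le|W|^\eta$. By property (2) of Proposition~\ref{PropArray}, at most $2\tau|\Theta|L$ boxes would make $i$ fail to be good. Each box has $s^{2m}$ elements, so $i$ is good with probability at least $1-\eps$.

For odd $i$ and even $j$, the term $\sigma_i\sigma_jH(z_i,z_j)$ has expectation $\rho$, and it is omitted from the score with probability at most $2\eps$. So the expected score is at least $(\rho-2\eps)\tau^2$, and Lemma~\ref{LmScore} gives $\rho\le4\eps$. Negating all $a_x$ gives $-\rho\le4\eps$.
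\end{proof}

\section{Particular classes of designs}\label{SecClasses}

\subsection{Designs and graphs from Hadamard matrices}

A $(t,\frac12)$-balanced matrix has no constant submatrix with at least $t$ rows and at least $t$ columns. The following deductions use only this and the usual correspondences \cite{BVM,CD}.

\begin{proof}[Proof of Theorem~\ref{ThmDesigns}]
The lower bound is Lemma~\ref{LmLower}. Apply Theorem~\ref{ThmMain} with $\eps=\frac16$, and tensor with a Hadamard matrix of order $2$ if $d$ is odd. By Lemma~\ref{LmPad}, this gives an $(O(d),\frac12)$-balanced Hadamard matrix of order $2^d$. Negate rows and columns to make the first row and column positive, and delete these to obtain a matrix $N$. Then $\frac12(J+N)$ is the incidence matrix of a design with the stated parameters. Its incidence-free pairs are constant submatrices of $N$, so $\alpha(D)=O(d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CrlSRG}]
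Let $H$ be given by Theorem~\ref{ThmMain} with $\eps=\frac12$, order $4u^2$ and row sums $\mp2u$. Then $A=\frac12(J-H)$ is the adjacency matrix of a graph, and $A^2=u^2I+(u^2\pm u)J$. This gives the first two parameter sets.

For the third, negate rows and the corresponding columns to make the first row and column positive, and delete these. The remaining matrix $N$ is symmetric with diagonal entries $1$, and satisfies $N\one=-\one$ and $N^2=4u^2I-J$. So $A=\frac12(J-N)$ is an adjacency matrix with $A^2=u^2(I+J)$.

In each case, a clique or coclique of size $2t$ gives a constant $t\times t$ submatrix of a balanced matrix. Hence $t=O(\log v)$.
\end{proof}

The matrices $\frac12(J-H)$ are also incidence matrices of Menon designs with $\alpha(D)=O(\log v)$. By contrast, the Menon designs that come directly from symmetric matrices of Bush type have $\alpha(D)=\sqrt v$ \cite[Section 6.2]{SAM}.

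\subsection{Designs with the parameters of projective spaces}

Here we prove Theorem~\ref{ThmSparse}. The notation of Sections~\ref{SecArray} and~\ref{SecHadamard} is no longer in force. Put $n=d+1$ and $V=\FF_q^n$, and write $\PP(V)$ for the set of one-dimensional subspaces of $V$. Our design has point set $\PP(V^*)$, and its blocks are indexed by $\PP(V)$. We replace many small geometries inside $\pg(d,q)$ by relabelled copies, an idea that goes back to Gordon, Mills and Welch \cite{GMW}, see also Kantor \cite{Kan}.

\begin{df}
A \emph{tile} is a pair of subspaces $U'\subseteq U\subseteq V$ with $\dim U\ge3$ and $\dim U'\le1$. A \emph{tiling} is a family of tiles for which the sets $\PP(U)\setminus\PP(U')$ partition $\PP(V)$.
\end{df}

The \emph{cells} of a tile are the elements of $\PP(U^*)$. A point $\langle y\rangle\in\PP(V^*)$ with $y|_U\ne0$ \emph{lies in} the cell $\langle y|_U\rangle$. For $x\in\PP(U)$, let $x^\perp$ be the set of cells that vanish on $x$. A permutation of the cells is \emph{admissible} if $U'=0$, or if it fixes $U'^\perp$ setwise. Given a tiling and an admissible permutation $\sigma$ for each tile, define
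\[
B_x=\big\{\langle y\rangle\in\PP(V^*): y|_U=0\text{ or }\langle y|_U\rangle\in\sigma(x^\perp)\big\}\qquad\text{for }x\in\PP(U)\setminus\PP(U').
\]

\begin{lm}\label{LmTileDesign}
The sets $B_x$ are the blocks of a symmetric design with the parameters of the design of points and hyperplanes of $\pg(d,q)$.
\end{lm}
\begin{proof}
Choose $y\in V^*$ uniformly at random, and let $E_x$ be the event that $y=0$ or $\langle y\rangle\in B_x$. We show that these events have probability $1/q$ and are pairwise independent. Then the $v$ sets $B_x$ have the same sizes and pairwise intersection sizes as hyperplanes, which implies that they form a symmetric design \cite{CD}.

The permutation $\sigma$ preserves the sizes of the sets $x^\perp$ and of their intersections. So $\Pr[E_x]=1/q$, and events from the same tile are pairwise independent.

Now consider different tiles $(U,U')$ and $(\tilde U,\tilde U')$. The restrictions $y|_U$ and $y|_{\tilde U}$ are independent given $y|_{U\cap\tilde U}$, so we are done if $U\cap\tilde U=0$. Otherwise, every element of $\PP(U\cap\tilde U)$ equals $U'$ or $\tilde U'$. A projective line has at least three points, so we may assume that $U\cap\tilde U=U'=\langle x_0\rangle$. Let $x\in\PP(U)\setminus\PP(U')$. Since $\sigma$ fixes $U'^\perp$, we have $\Pr[E_x\mid y(x_0)=0]=1/q$. The event $E_x$ is invariant under scaling $y$, so $\Pr[E_x\mid y(x_0)=c]$ is the same for all $c\ne0$, and hence also equals $1/q$. Thus $E_x$ is independent of $y|_{\tilde U}$.
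\end{proof}

We want a tiling in which every large set of points meets many cells of almost every tile. By increasing $C$, we may assume that $n$ exceeds a large absolute constant. Put
\[
e=\lceil n^{2/3}\rceil,\qquad j=\lceil3n/e\rceil,\qquad N=n-4e,\qquad F=\FF_{q^N},
\]
and let $\Tr$ be the trace from $F$ to $\FF_q$.

\begin{lm}\label{LmSubspace}
There is an $e$-dimensional $\FF_q$-subspace $\Lambda$ of $F$ such that, for all linearly independent $z_1,\dots,z_j\in F$, the space
\[
Y=\{y\in F:\Tr(\kappa z_iy)=0\text{ for all }\kappa\in\Lambda,\ i\in[j]\}
\]
has dimension less than $j^2+j$.
\end{lm}
\begin{proof}
Call a tuple $(z_1,\dots,z_j,y_1,\dots,y_j)$ \emph{generic} if the $j^2$ products $z_iy_h$ are linearly independent. Choose $\kappa_1,\dots,\kappa_e\in F$ independently and uniformly. For a given generic tuple, all traces $\Tr(\kappa_az_iy_h)$ vanish with probability $q^{-ej^2}$. There are at most $q^{2jN}<q^{ej^2}$ tuples, so for some choice this happens for no generic tuple. Let $\Lambda$ be an $e$-dimensional space containing these $\kappa_a$.

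Suppose that $\dim Y\ge j^2+j$, and put $Z=\langle z_1,\dots,z_j\rangle$. Choose $y_1,\dots,y_j\in Y$ in turn, so that $y_h$ is not a quotient of an element of $y_1Z+\dots+y_{h-1}Z$ by a non-zero element of $Z$. Fewer than $q^{j^2+j}$ elements are excluded at each step, so this is possible. The resulting tuple is generic and all its traces vanish, a contradiction.
\end{proof}

Write $V=V_1\oplus F$ with $\dim V_1=4e$. Take a spread of $V_1$, that is, subspaces $M_1,\dots,M_R$ of dimension $e$ that partition its non-zero vectors. Then $q^{3e}<R<q^{4e}$. Fix linear isomorphisms $\iota_i\colon M_i\to\Lambda$, and define
\[
G_{i,z}=\{(x,\iota_i(x)z):x\in M_i\}\qquad\text{for }i\in[R],\ z\in F.
\]
These subspaces partition the vectors of $V\setminus F$. We still have to cover $F$.

\begin{lm}\label{LmTiling}
There is a tiling $(U_{i,z},U'_{i,z})$, indexed by $[R]\times F$, with $G_{i,z}\subseteq U_{i,z}$ and $\dim U_{i,z}\le e+1$.
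\end{lm}
\begin{proof}
For each $\langle u\rangle\in\PP(F)$ we choose a pair $(i,z)$ and enlarge $G_{i,z}$ to $G_{i,z}\oplus\langle u\rangle$. The added elements of $\PP(V)$ are $\langle u\rangle$ and the elements $\langle(x,\iota_i(x)z+u)\rangle$ with $x\in M_i\setminus\{0\}$. The latter lies in $G_{i,z+u/\iota_i(x)}$. So the enlargement \emph{touches} $q^e$ distinct spaces: $G_{i,z}$ itself, and $q^e-1$ others, from each of which it takes a single element.

We make the choices one at a time, so that no space is touched twice. At any stage fewer than $q^{N+e}$ spaces have been touched, and each of them rules out at most $q^e$ pairs $(i,z)$. Since $q^{N+2e}<Rq^N$, a pair is always available.

Let $U_{i,z}$ be the enlarged space if $G_{i,z}$ was enlarged, and $G_{i,z}$ otherwise. Let $U'_{i,z}$ be the element taken from $G_{i,z}$ if there is one, and $0$ otherwise.
\end{proof}

Put $L=5q^2n$ and $t=q^{4e}(qL)^jq^{j^2+j}$.

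\begin{lm}\label{LmHash}
Every set of $t$ points of $\PP(V^*)$ meets at least $L$ cells in all but at most $Rq^j$ of the tiles.
\end{lm}
\begin{proof}
Otherwise, for some $i$ there are more than $q^j$ exceptional tiles $(U_{i,z},U'_{i,z})$. Among the corresponding $z$, choose linearly independent $z_1,\dots,z_j$. Represent each of the $t$ points by a linear form $(x,u)\mapsto y_1(x)+\Tr(y_0u)$, where $y_1\in V_1^*$ and $y_0\in F$.

These forms have at most $qL$ different restrictions to each $U_{i,z_h}$, and hence to each $G_{i,z_h}$. So at least $q^{j^2+j}$ of them agree on $V_1$ and on all of $G_{i,z_1},\dots,G_{i,z_j}$. Their components $y_0$ are distinct and lie in a single coset of the space $Y$ of Lemma~\ref{LmSubspace}. This contradicts that lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSparse}]
Use the tiling of Lemma~\ref{LmTiling}, and choose the admissible permutations independently and uniformly at random. Lemma~\ref{LmTileDesign} gives a design $D$ with the right parameters.

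Consider a tile and some $x\in\PP(U)\setminus\PP(U')$. The admissible permutations have one or two orbits on the cells. The set $\sigma(x^\perp)$ meets these orbits in independent uniformly random subsets of fixed sizes. Each subset has density at least $1/(2q)$ in its orbit, since $(q^{a-1}-1)/(q^a-1)\ge1/(2q)$ for $a\ge2$. So $B_x$ avoids a set of points that meets $L$ cells with probability at most $\exp(-L/(2q))$.

Suppose that $\alpha(D)\ge q^{e+1}(t+Rq^j)$, and keep $t$ of the points of a largest incidence-free pair. Each tile contributes fewer than $q^{e+1}$ blocks. By Lemma~\ref{LmHash}, these $t$ points are therefore avoided by $t$ blocks from distinct tiles, in each of which they meet at least $L$ cells. The probability that such a configuration exists is at most
\[
q^{2nt}\exp\left(-\frac{tL}{2q}\right)=\exp\left(tn\Big(2\log q-\frac{5q}2\Big)\right)<1.
\]
So some outcome has $\alpha(D)<q^{e+1}(t+Rq^j)$. As $e=O(n^{2/3})$ and $j=O(n^{1/3})$, this bound is $q^{O(n^{2/3})}$, with an absolute implied constant.

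Finally, $q^{d-1}\le k\le q^d$ and $k/\lambda>q$. Hence $\lambda\le k^{1-1/d}$ and $\alpha(D)\le k^{Cd^{2/3}/(d-1)}$. Given $\eps$, fix $d$ so that the last exponent is at most $\eps$, put $\delta=1/d$, and let $q$ vary.
\end{proof}

\section{Conclusion}\label{SecConclusion}

We have shown that symmetric designs, Hadamard matrices and strongly regular graphs need not contain larger homogeneous pieces than random structures do, up to a constant factor. We have also shown that incidence-free pairs can remain very small when $\lambda$ is smaller than $k$ by a power. Several questions remain.

Theorem~\ref{ThmSparse} gives $\delta$ of order $\eps^3$, so it says nothing about projective planes. That case is related to a conjecture of Erd\H{o}s on $C_4$-free graphs, see \cite[Problem 7]{DWSV}.

\begin{prob}
Is there an $\eps>0$ such that every projective plane of large order $q$ has $\alpha(D)\ge q^{1+\eps}$?
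\end{prob}

Lemma~\ref{LmQuad} relies on the entries being $\pm1$, which is why we obtain the optimal bound only at density $\frac12$.

\begin{prob}
For a fixed prime power $q>2$, are there designs with the parameters of the design of points and hyperplanes of $\pg(d,q)$ and with $\alpha(D)=O(d)$?
\end{prob}

Finally, our constants are far from those of the random graph.

\begin{prob}
Are there strongly regular graphs whose clique number and independence number are both at most $(2+o(1))\log_2v$?
\end{prob}

\begin{thebibliography}{HMTW26}

\bibitem[Amb06]{Amb}
A.~Ambainis. Polynomial degree vs.\ quantum query complexity. {\em J. Comput. System Sci.}, 72(2):220--238, 2006.

\bibitem[BVM22]{BVM}
A.~E. Brouwer and H.~Van~Maldeghem. {\em Strongly regular graphs}. Cambridge University Press, 2022.

\bibitem[Car04]{Car}
C.~Carlet. On the secondary constructions of resilient and bent functions. In {\em Coding, cryptography and combinatorics}, pages 3--28. Birkh\"auser, 2004.

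\bibitem[CD06]{CD}
C.~J. Colbourn and J.~H. Dinitz, editors. {\em Handbook of combinatorial designs}. Second edition, Chapman \& Hall/CRC, 2006.

\bibitem[CG88]{CG}
B.~Chor and O.~Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. {\em SIAM J. Comput.}, 17(2):230--261, 1988.

\bibitem[DP24]{DP}
M.~Delcourt and L.~Postle. Refined absorption: a new proof of the existence conjecture. arXiv:2402.17855, 2024.

\bibitem[DWSV12]{DWSV}
S.~De~Winter, J.~Schillewaert, and J.~Verstraete. Large incidence-free sets in geometries. {\em Electron. J. Combin.}, 19(4):Paper 24, 2012.

\bibitem[EGJ20]{EGJ}
S.~Ehard, S.~Glock, and F.~Joos. Pseudorandom hypergraph matchings. {\em Combin. Probab. Comput.}, 29(6):868--885, 2020.

\bibitem[Erd47]{Erd}
P.~Erd\H{o}s. Some remarks on the theory of graphs. {\em Bull. Amer. Math. Soc.}, 53:292--294, 1947.

\bibitem[ES35]{ES}
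P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. {\em Compositio Math.}, 2:463--470, 1935.

\bibitem[GM82]{GM}
C.~D. Godsil and B.~D. McKay. Constructing cospectral graphs. {\em Aequationes Math.}, 25:257--268, 1982.

\bibitem[GMW62]{GMW}
B.~Gordon, W.~H. Mills, and L.~R. Welch. Some new difference sets. {\em Canad. J. Math.}, 14:614--625, 1962.

\bibitem[GS70]{GS}
J.-M. Goethals and J.~J. Seidel. Strongly regular graphs derived from combinatorial designs. {\em Canad. J. Math.}, 22:597--614, 1970.

\bibitem[Hae95]{Hae}
W.~H. Haemers. Interlacing eigenvalues and graphs. {\em Linear Algebra Appl.}, 226/228:593--616, 1995.

\bibitem[Hax01]{Hax}
P.~E. Haxell. A note on vertex list colouring. {\em Combin. Probab. Comput.}, 10(4):345--347, 2001.

\bibitem[HMTW26]{HMTW}
P.~Heering, K.~Metsch, V.~Taranchuk, and Z.~Weiner. A note on the chromatic number of Kneser graphs on chambers of projective planes and incidence-free sets. arXiv:2605.12030, 2026.

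\bibitem[HP21]{HP}
B.~Hanson and G.~Petridis. Refined estimates concerning sumsets contained in the roots of unity. {\em Proc. Lond. Math. Soc.}, 122(3):353--358, 2021.

\bibitem[Kan94]{Kan}
W.~M. Kantor. Automorphisms and isomorphisms of symmetric and affine designs. {\em J. Algebraic Combin.}, 3(3):307--338, 1994.

\bibitem[Kha85]{Kha}
H.~Kharaghani. New class of weighing matrices. {\em Ars Combin.}, 19:69--72, 1985.

\bibitem[NW95]{NW}
N.~Nisan and A.~Wigderson. On rank vs.\ communication complexity. {\em Combinatorica}, 15(4):557--565, 1995.

\bibitem[Orr08]{Orr}
W.~P. Orrick. Switching operations for Hadamard matrices. {\em SIAM J. Discrete Math.}, 22(1):31--50, 2008.

\bibitem[SAM22]{SAM}
S.~Spiro, S.~Adriaensen, and S.~Mattheus. Incidence-free sets and edge domination in incidence graphs. arXiv:2211.14339, 2022.

\bibitem[Sti13]{Sti}
D.~R. Stinson. Nonincident points and blocks in designs. {\em Discrete Math.}, 313(4):447--452, 2013.

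\end{thebibliography}

\end{document}
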